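\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathrm E}
\newcommand{\PP}{\mathrm P}
\newcommand{\T}{{\sf T}}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sH}{\mathsf H}
\newcommand{\sM}{\mathsf M}
\newcommand{\sX}{\mathsf X}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
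\newtheorem{remark}{Remark}

\begin{document}

\title[Kernel spectral clustering up to the critical bandwidth]{Kernel spectral clustering of large dimensional data\\ up to the critical bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the kernel $f(\beta(\|x_i-x_j\|^2/p-\tau))$ for $n$ points drawn from a $k$-class Gaussian mixture in dimension $p\asymp n$, uniformly over $1\le\beta\le\sqrt p$. Couillet and Benaych-Georges treated $\beta=1$ and left the scale $\beta=\sqrt p$ open. We show that a random matrix equivalent with linear noise holds for all $\beta=o(\sqrt p)$ and fails at $\beta=\sqrt p$. On the whole range, including the critical scale, we determine the bulk of the normalized Laplacian, its isolated eigenvalues, and the alignment of their eigenvectors with the classes. For two symmetric classes and a decreasing kernel at the critical scale, the phase transition occurs strictly later than for $\beta=1$, and any fixed number of dominant eigenvectors is asymptotically orthogonal to the labels.
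\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Spectral clustering \cite{NJW01} groups points $x_1,\ldots,x_n\in\RR^p$ using eigenvectors of
\[
L\triangleq nD^{-\frac12}KD^{-\frac12},\qquad D\triangleq\cD(K1_n),
\]
where $K$ is a matrix of pairwise affinities. When $p$ is comparable to $n$, the normalized squared distances $\|x_i-x_j\|^2/p$ all lie close to one value $\tau$, with fluctuations of order $p^{-1/2}$. A fixed smooth function of these distances may therefore be replaced by its Taylor polynomial at $\tau$. Building on El Karoui \cite{EK10}, Couillet and Benaych-Georges \cite{CB16} used this to show that, for a Gaussian mixture, $L$ is close in norm to a spiked Gram matrix. They deduced its isolated eigenvalues and eigenvectors.

Such a kernel is almost constant on the data. To give near and far pairs weights that differ at order one, distances have to be magnified by $\sqrt p$. The analysis of this scale is stated as an open problem in \cite[Section~6.3]{CB16}. We solve it for smooth kernels bounded above and below, under the data model of \cite{CB16}, and we cover all intermediate scales. That is, we take
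\begin{equation}\label{eq:K}
K_{ij}=f\Big(\beta\Big(\frac1p\|x_i-x_j\|^2-\tau\Big)\Big)\quad(i\ne j),\qquad K_{ii}=f_0,\qquad 1\le\beta\le\sqrt p.
\end{equation}

The closest results at the critical scale concern inner-product kernels $f(x_i^\T x_j/\sqrt p)$. For isotropic data, the limiting spectrum was found in \cite{CS13,DV13}, and Fan and Montanari \cite{FM19} obtained the spectral norm by the moment method. Polynomial sample sizes are treated in \cite{LY22,DLMY23,KNH24}. Liao and Couillet \cite{LC19} isolated the informative low rank part for mixtures with covariances near the identity. Liao, Couillet and Mahoney \cite{LCM21} computed the phase transition for two isotropic classes. In these works the linear coefficient of the kernel and its residual variance are two numbers. For \eqref{eq:K} they become functions of the norms of the points, and the number of spikes is unbounded.

For distance kernels, \cite{DW20} studies the interplay of bandwidth and signal strength, and \cite{AR21,LPZZ26} give perturbation bounds and recovery guarantees for separated classes. Norm bounds for general kernel matrices and geometric graphs, up to constants or logarithms, appear in \cite{KRM25,FZ26}. Such bounds do not locate a spectral edge. To our knowledge, neither the bulk nor the outliers of \eqref{eq:K} were known at $\beta=\sqrt p$, even for one isotropic class.

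Several of our tools are borrowed. The splitting of a kernel into a linear part and a Wigner-like part comes from \cite{CS13,FM19}. Controlling a centered kernel by decoupling and by its integral operator is in the spirit of \cite{KRM25,FZ26}. Linearization and operator-valued fixed point equations follow \cite{HT05,HRS07}. The determinant criterion for spikes is that of \cite{BN12}; see \cite{S26} for growing rank. The main additional ingredient is a cavity argument, in Section~\ref{sec:noout}, which removes $\eps n$ points at a time. It excludes outliers using only the global law and concentration, with no moment counting and no local law.

\medskip
{\it Notations:} $\|\cdot\|$ is the Euclidean or operator norm and $\|\cdot\|_F$ the Hilbert--Schmidt norm. We write $\cD(\cdot)$ for a diagonal matrix, $1_n$ for the all-ones vector and $\ii$ for the imaginary unit. Transposes and pairings $\langle\cdot,\cdot\rangle$ are bilinear, also for complex vectors. For matrices, $O(\cdot)$ and $o(\cdot)$ refer to the operator norm. The Stieltjes transform of a measure $\mathbb P$ is $\int(y-z)^{-1}\mathbb P(dy)$.

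\section{Motivation and statement of main results}

Write $x_i=\mu_{a_i}+w_i$, where $a_i$ is the class of $x_i$ and $w_i$ is centered. Then
\begin{equation}\label{eq:dist}
\sqrt p\Big(\frac1p\|x_i-x_j\|^2-\tau\Big)=s_i+s_j-2\zeta_{ij}-\frac{2\Delta_{ij}}{\sqrt p},
\end{equation}
where $s_i\triangleq(\|w_i\|^2-p\tau/2)/\sqrt p$, $\zeta_{ij}\triangleq w_i^\T w_j/\sqrt p$, and
\[
\Delta_{ij}\triangleq(w_i-w_j)^\T(\mu_{a_j}-\mu_{a_i})-\tfrac12\|\mu_{a_i}-\mu_{a_j}\|^2 .
\]
Both $s_i$ and $\zeta_{ij}$ are of order one. At $\beta=\sqrt p$ no Taylor expansion in these variables is available. We instead treat $s_i$ as a label attached to the point, and project in $\zeta_{ij}$. This gives the following results.
\begin{enumerate}
\item An explicit matrix $\hat K$, with noise linear in the Gram matrix, satisfies $\|K-\hat K\|=o(\beta)$ whenever $\beta=o(\sqrt p)$. Here $\beta$ is the scale of the bulk. This range is sharp (Theorem~\ref{th:equiv}).
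\item For $\beta=1$ we recover the main theorem of \cite{CB16}, with one constant corrected (Corollary~\ref{cor:one}).
\item For every $1\le\beta\le\sqrt p$, the bulk of $L/\beta$ solves a fixed point equation. Its isolated eigenvalues of order one are asymptotically the zeros of an explicit determinant, and the residues give the eigenvector alignments (Theorems~\ref{th:eig} and~\ref{th:vec}).
\item For two symmetric classes at the critical scale, we find the exact threshold for an informative eigenvalue to the right of the bulk. This eigenvalue lies below an unbounded number of uninformative ones in modulus (Corollary~\ref{cor:two}).
\end{enumerate}

\section{Preliminaries}

Let $w_i=C_{a_i}^{1/2}\xi_i$, with $\xi_1,\ldots,\xi_n$ independent standard Gaussian vectors in $\RR^p$. The labels $a_i\in\{1,\ldots,k\}$ are deterministic and $k$ is fixed. Let $c_a$ be the proportion of class $a$, and set $c_0\triangleq p/n$ and $\tau\triangleq\frac2p\sum_ac_a\tr C_a$. Let $J\in\RR^{n\times k}$ have the class indicator vectors as columns. The first assumption is the data model of \cite{CB16}.

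\begin{assumption}[Growth rate]\label{as:growth}
The numbers $c_0,c_1,\ldots,c_k$ stay bounded away from $0$ and $\infty$. The quantities $\|\mu_a-\mu_b\|$, $\|C_a\|$ and $p^{-1/2}|\tr(C_a-C_b)|$ stay bounded.
\end{assumption}

\begin{assumption}[Kernel function]\label{as:f}
The function $f$, which may depend on $n$, lies between two positive constants, and $f_0\ge0$ is bounded. Moreover $f'(u)=\int e^{\ii tu}\nu(dt)$ for a complex measure $\nu$ with $\int(1+|t|)^6|\nu|(dt)$ bounded.
\end{assumption}

For example, $f$ may be a positive constant plus a logistic function or a Gaussian bump. No parity is required.

Set $\gamma\triangleq\beta/\sqrt p\le1$ and
\[
\sigma_{ab}^2\triangleq\frac1p\tr C_aC_b,\qquad \chi_{ib}\triangleq\frac{w_i^\T C_bw_i-\tr C_{a_i}C_b}{\sqrt p}.
\]
A \emph{type} is a pair $\theta=(a,s)\in\{1,\ldots,k\}\times\RR$, and the type of $x_i$ is $\theta_i\triangleq(a_i,s_i)$. Let $\pi$ be the law on types under which $a$ has probability $c_a$ and, given $a$, $s\sim\mathcal N((\tr C_a-p\tau/2)/\sqrt p,\,2\sigma_{aa}^2)$.

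For $\theta=(a,s)$ and $\theta'=(b,s')$, let $\zeta\sim\mathcal N(0,\sigma_{ab}^2)$ and $\mathsf f(\zeta)\triangleq f(\gamma(s+s'-2\zeta))$. Define four functions of $(\theta,\theta')$:
\[
\kappa_0\triangleq\EE\,\mathsf f(\zeta),\quad
\kappa_1\triangleq\frac{\EE\,\mathsf f'(\zeta)}\gamma,\quad
\kappa_2\triangleq\frac{\EE\,\mathsf f''(\zeta)}{2\gamma},\quad
\kappa_*\triangleq\frac1{\gamma^2}\EE\big(\mathsf f(\zeta)-\kappa_0-\gamma\kappa_1\zeta\big)^2.
\]
Since $\kappa_0+\gamma\kappa_1\zeta$ is the best affine approximation of $\mathsf f$, Taylor's formula gives $0\le\kappa_*\le C\gamma^2$. Evaluating these functions at $(\theta_i,\theta_j)$ in entry $(i,j)$, put
\begin{align*}
\hat K\triangleq{}&\Big\{\kappa_0+\frac\beta p\kappa_1\,(w_i^\T w_j+\Delta_{ij})+\frac\beta p\kappa_2\,(\chi_{ia_j}+\chi_{ja_i})\Big\}_{i,j=1}^n\\
&+\cD\Big\{f_0-\kappa_0(\theta_i,\theta_i)-\frac\beta p\kappa_1(\theta_i,\theta_i)\tr C_{a_i}\Big\}_{i=1}^n .
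\end{align*}

\begin{theorem}[Random matrix equivalent]\label{th:equiv}
Under Assumptions~\ref{as:growth} and~\ref{as:f}, for any sequence $\beta\in[1,\sqrt p]$, almost surely
\[
\Big(\frac1{c_0}\iint\kappa_*\,d\pi\,d\pi\Big)^{\frac12}-o(1)\le\frac1\beta\|K-\hat K\|\le2\Big(\frac{\sup\kappa_*}{c_0}\Big)^{\frac12}+o(1).
\]
In particular, $\|L-nD^{-\frac12}\hat KD^{-\frac12}\|=o(\beta)$ whenever $\beta=o(\sqrt p)$.
\end{theorem}

Suppose $\beta=\sqrt p$, $f$ is fixed and not constant, and some $\sigma_{aa}$ stays away from zero. Then the lower bound does not vanish, because a bounded nonconstant function is not affine. The remainder $K-\hat K$ then contributes to the bulk. We shall see that it acts like an independent Wigner matrix with a variance profile.

To state this for $L$, introduce the degree function $d(\theta)\triangleq\int\kappa_0(\theta,\cdot)\,d\pi$, write $d_i=d(\theta_i)$, and set
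\[
h(\theta,\theta')\triangleq\frac{\kappa_1(\theta,\theta')}{\sqrt{d(\theta)d(\theta')}},\qquad
V(\theta,\theta')\triangleq\frac{\kappa_*(\theta,\theta')}{d(\theta)d(\theta')},\qquad
\omega(\theta)\triangleq\frac{f_0-\kappa_0(\theta,\theta)}{\beta\,d(\theta)}.
\]
Let $\sH$ be the integral operator on $L^2(\pi;\CC^p)$ with kernel $c_0^{-1}h(\theta,\theta')I_p$. Let $\mathsf h_\theta:\CC^p\to L^2(\pi;\CC^p)$ be the map $e\mapsto h(\theta,\cdot)e$. Given functions $g_\theta(z)$, let $\mathsf g(z)$ be multiplication by $g_\theta(z)C_a$, and put $\sM(z)\triangleq(I+\mathsf g(z)\sH)^{-1}\mathsf g(z)$.

\begin{lemma}[Fixed point equation]\label{lem:dyson}
There is a unique measurable family $(g_\theta)$ of Stieltjes transforms of probability measures $\mathbb P_\theta$ such that, for $z\notin\RR$ and $\theta=(a,s)$,
\begin{equation}\label{eq:dyson}
\frac1{g_\theta(z)}=\omega(\theta)-z-\frac1{c_0}\int V(\theta,\theta')g_{\theta'}(z)\pi(d\theta')-\frac1{c_0p}\tr\big(C_a\mathsf h_\theta^\T\sM(z)\mathsf h_\theta\big).
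\end{equation}
The function $\sM$ is the Stieltjes transform of a positive operator-valued measure of bounded mass. The smallest closed set $\cS$ carrying this measure and all the $\mathbb P_\theta$ is bounded uniformly in $n$.
\end{lemma}

\begin{remark}\label{rem:variants}
Three variants have the same proofs. If $\beta\to\infty$, then $\omega=o(1)$ may be replaced by $0$. One may clip $s$ and $s'$ to $[-\log n,\log n]$ in the definition of $\mathsf f$, which keeps unobserved types from enlarging $\cS$. Finally, the choice $d\equiv1$ gives the results below for $K$ instead of $L$.
\end{remark}

\section{Main Results}

Assumptions~\ref{as:growth} and~\ref{as:f} are in force, and $\beta\in[1,\sqrt p]$ is arbitrary.

\subsection{Isolated eigenvalues}

Let $\eta_i\in L^2(\pi;\RR^p)$ be the function $\theta=(a,s)\mapsto h(\theta_i,\theta)(\mu_{a_i}-\mu_a)$. Define the $n\times n$ matrices
\begin{align*}
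A&\triangleq\Big\{\frac1{\sqrt{d_id_j}}\Big(\frac{\kappa_0}\beta+\frac{\kappa_2}p(\chi_{ia_j}+\chi_{ja_i})-\frac{\kappa_1}{2p}\|\mu_{a_i}-\mu_{a_j}\|^2\Big)\Big\}_{i,j=1}^n,\\
F(z)&\triangleq\cD\Big\{\frac1{g_{\theta_i}(z)}\Big\}_{i=1}^n+A-\frac1{c_0p}\big\{\langle\eta_i,\sM(z)\eta_j\rangle\big\}_{i,j=1}^n,\qquad z\notin\cS.
\end{align*}
The matrix $F$ is diagonal plus approximately low rank. It involves each point only through its class and the $k+1$ numbers $s_i,\chi_{i1},\ldots,\chi_{ik}$. Let $\cZ$ be the set of $\rho\in\RR\setminus\cS$ at which $F(\rho)$ is singular, counted with multiplicity $\dim\ker F(\rho)$. For $\delta>0$, let
\[
\Omega_\delta\triangleq\{z\in\CC:\ |z|\le1/\delta,\ \dist(z,\cS)\ge\delta\}.
\]

\begin{theorem}[Bulk and isolated eigenvalues]\label{th:eig}
For every $\delta>0$, the following hold almost surely.
\begin{enumerate}
\item The difference between the empirical spectral measure of $L/\beta$ and $\int\mathbb P_\theta\,\pi(d\theta)$ tends weakly to zero.
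\item Every eigenvalue of $L/\beta$ in $\Omega_\delta$ is within $o(1)$ of $\cZ$. Every point of $\cZ\cap\Omega_\delta$ is within $o(1)$ of an eigenvalue of $L/\beta$. Both errors are uniform.
\item For all large $n$, every interval $I\subset\Omega_\delta\cap\RR$ whose endpoints are at distance at least $\delta$ from $\cZ$ contains as many eigenvalues of $L/\beta$ as points of $\cZ$.
\end{enumerate}
\end{theorem}

\subsection{Eigenvectors}

\begin{theorem}[Eigenvector projections]\label{th:vec}
For every $\delta>0$, almost surely and uniformly over $z\in\Omega_\delta$ with $\dist(z,\cZ)\ge\delta$,
\[
\frac1nJ^\T(L/\beta-zI_n)^{-1}J=\frac1nJ^\T F(z)^{-1}J+o(1).
\]
Let $I$ be as in Theorem~\ref{th:eig}(3), and let $\hat\Pi_I$ be the spectral projector of $L/\beta$ on $I$. If the columns of $O_\rho$ form a basis of $\ker F(\rho)$, then
\[
\frac1nJ^\T\hat\Pi_IJ=-\sum_{\rho\in\cZ\cap I}\frac1nJ^\T O_\rho\big(O_\rho^\T F'(\rho)O_\rho\big)^{-1}O_\rho^\T J+o(1).
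\]
\end{theorem}

\section{Special cases}

\subsection{Case $\beta=1$}

Let $K_{ij}=f_\circ(\|x_i-x_j\|^2/p)$ for all $i,j$. As in \cite{CB16}, $f_\circ\ge0$ is $C^3$ on a neighborhood of the values of $\tau$ and their limit points, and $\liminf f_\circ(\tau)>0$. Put $X=[x_1,\ldots,x_n]$, $P=I_n-\frac1n1_n1_n^\T$ and $u=\{s_i/\sqrt p\}_{i=1}^n$. Let $T_{ab}=\frac1p\tr(C_a-C^\circ)(C_b-C^\circ)$, where $C^\circ=\sum_ac_aC_a$. Let $L'$ be $L$ with its eigenvalue $n$, attached to $D^{1/2}1_n$, replaced by $0$.

\begin{corollary}\label{cor:one}
With $f,f',f''$ standing for $f_\circ(\tau),f_\circ'(\tau),f_\circ''(\tau)$, almost surely
\[
L'=-\frac{2f'}{pf}PX^\T XP+\Big(\frac{f''}f-\frac{f'^2}{f^2}\Big)Puu^\T P+\frac{2f''}{pf}JTJ^\T+\frac{f_\circ(0)-f+\tau f'}fP+o(1).
\]
\end{corollary}

\begin{remark}[A correction]
This is \cite[Theorem~1]{CB16}, except that the coefficient $\frac{5f'}{8f}$ printed there must read $\frac{f'}{2f}$. The two formulas differ by $\frac14(f'/f)^2uu^\T$. This term arises when the leading part $f1_n1_n^\T$ of $K$ is multiplied on both sides by the first order correction of $D^{-1/2}$, and it is absent from the expansion in \cite{CB16}. As a check, for $f_\circ(x)=e^{-x}$ the norms factor out of $K$, and our coefficient of $uu^\T$ vanishes. The earlier constant is still in use, for instance in \cite[Appendix~D]{CWKM26}.
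\end{remark}

\subsection{Case $\beta=\sqrt p$, two symmetric classes}

Take $k=2$, $c_1=c_2$, $\mu_1=-\mu_2=\mu$ and $C_1=C_2=I_p$. Let $y\in\{\pm1\}^n$ be the label vector. Keep $c_0$, $\|\mu\|$ and $f$ fixed, with $f$ nonincreasing and not constant, and take $\omega=0$.

Then $h>0$, $V>0$ and $g$ depend only on $s\sim\pi_0\triangleq\mathcal N(0,2)$. We regard $\sH$ and $\sM=(I+g\sH)^{-1}g$ as operators on $L^2(\pi_0)$. Equation~\eqref{eq:dyson} no longer depends on $n$ and reads
\[
-\frac1{g_s(z)}=z+\frac1{c_0}\langle V(s,\cdot),g(z)\rangle+\frac1{c_0}\langle h(s,\cdot),\sM(z)h(s,\cdot)\rangle .
\]
Let $x_+=\max\cS$. For $x>x_+$, let $\lambda(x)$ be the largest eigenvalue of $|g(x)|\sH$. Set
\[
\mu_c^2\triangleq\frac1{\lim_{x\downarrow x_+}\lambda(x)}-1,\qquad F_-(z)\triangleq\frac1{g(z)}+\|\mu\|^2\,\sH(I+g(z)\sH)^{-1}.
\]

\begin{corollary}\label{cor:two}
Let $(\lambda_l,\hat u_l)$ be the orthonormal eigenpairs of $L$. The following hold almost surely.
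\begin{enumerate}
\item The measure $\frac1n\sum_l(y^\T\hat u_l)^2\delta_{\lambda_l/\sqrt p}$ converges weakly to the probability measure $\mathbb Q$ with Stieltjes transform $\langle1,F_-(z)^{-1}1\rangle$.
\item If $\|\mu\|^2\le\mu_c^2$, then $\mathbb Q((x_+,\infty))=0$. Otherwise, the right end of the support of $\mathbb Q$ is the solution $\rho>x_+$ of $(1+\|\mu\|^2)\lambda(\rho)=1$, and
\[
\mathbb Q(\{\rho\})=\frac{\langle1,\varphi\rangle^2}{-\langle\varphi,F_-'(\rho)\varphi\rangle}>0,
\]
where $\varphi$ is the positive eigenfunction of $|g(\rho)|\sH$.
\item $\mu_c^2>\sqrt{c_0}$.
\item For every fixed $m$, the $m$ eigenvalues of $L$ of largest modulus are of order $n$, and their eigenvectors satisfy $y^\T\hat u_l/\sqrt n\to0$.
\end{enumerate}
\end{corollary}

For $\beta=1$ the threshold is $\|\mu\|^2>\sqrt{c_0}$ \cite[Corollary~1]{CB16}. In this model, every admissible decreasing kernel therefore has a strictly worse threshold at the critical scale.

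\section{Concluding Remarks}

Corollary~\ref{cor:two} shows that keeping the dominant eigenvectors is the wrong rule at the critical scale. They describe the norms of the points, and the information on the means lies among the eigenvalues of order $\sqrt p$. The wider dynamic range can help when covariances differ: through $\kappa_0/\beta$, differences of order $p^{-1/2}$ between the $\sigma_{ab}^2$ already change $A$ at order one.

Our proofs use the Gaussian law and the smoothness and boundedness of $f$. They do not cover threshold kernels, or the unbounded exponential kernel at $\beta=\sqrt p$. We have not studied individual eigenvalues inside $\cS$, nor the class-wise eigenvector variances that \cite{CB16} obtains for $\beta=1$.

\section{Proofs}

\subsection{Preliminary definitions and remarks}

Constants $C$ may depend on the bounds in the assumptions, and on $\delta$ once it is fixed. They never depend on $n$, $\beta$, $t$ or $\eps$. We write $C_t=C(1+|t|)^4$.

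An event holds \emph{with high probability} (w.h.p.) if it fails with probability $O(n^{-m})$ for every $m$. Let $q=\lceil\log^2n\rceil$. A variable is at most twice its $L^q$ norm w.h.p., and $L^q$ bounds can be integrated against $|\nu|(dt)$ by Minkowski's inequality. Let $Z=[\xi_1,\ldots,\xi_n]$. By the Appendix, w.h.p.\ $\|Z\|\le C\sqrt n$, and all the $|s_i|$, $|\chi_{ib}|$, $|w_i^\T(\mu_a-\mu_b)|$ and $|\zeta_{ij}|$ with $i\ne j$ are at most $\log n$.

A function of $\theta$ is \emph{regular} if it is bounded and Lipschitz in $s$, uniformly in $n$. The functions $\kappa_0,\kappa_1,\kappa_2,\kappa_*,d,1/d,h,V,\omega$ are regular in each variable. For $\kappa_*$, note that $\gamma^{-1}(\mathsf f(\zeta)-\mathsf f(0))$ and its $s$-derivative are $O(|\zeta|)$. By the central limit theorem and the law of large numbers, almost surely
\begin{equation}\label{eq:lln}
\frac1n\sum_i\alpha(\theta_i)=\int\alpha\,d\pi+o(1),\qquad\frac1n\sum_i\EE\,\alpha(\theta_i)=\int\alpha\,d\pi+o(1),
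\end{equation}
uniformly over regular $\alpha$ with given bounds. By duality, this also holds for $\alpha$ with values in a normed space.

Within each class, divide the cube $[-\log n,\log n]^{k+1}$ of values of $(s,\chi_1,\ldots,\chi_k)$ into boxes of side about $n^{-2/3}$ in $s$ and $1/\log n$ in each $\chi_b$. These boxes are the \emph{cells}. There are at most $n^{3/4}$ of them, and w.h.p.\ they contain all the points. Each cell has a fixed representative. Let $\cV\subset\RR^n$ be the space of vectors that are constant on cells. It contains the columns of $J$.

\subsection{The nonlinear part of the kernel}

Since $f$ is bounded, $\nu$ has no atom at $0$. Fix classes $a,b$ and $t\neq0$, and put $\lambda=-2t\gamma$ and $Q=\lambda C_a^{1/2}C_b^{1/2}/\sqrt p$. For independent standard Gaussian vectors $\xi,\xi'$, set
\[
\varrho=\xi^\T Q\xi',\quad m(\xi)=e^{-\frac12\|Q^\T\xi\|^2},\quad m'(\xi')=e^{-\frac12\|Q\xi'\|^2},\quad\bar m=\EE e^{\ii\varrho},\quad m_0=e^{-\frac12\lambda^2\sigma_{ab}^2},
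\]
\[
r^t(\xi,\xi')=\frac{e^{\ii\varrho}-m(\xi)-m'(\xi')+\bar m-\ii\bar m\varrho}{\ii t\gamma},\qquad
r_0^t(\zeta)=\frac{e^{\ii\lambda\zeta}-m_0-\ii\lambda m_0\zeta}{\ii t\gamma}.
\]
The classes in $r^t$ are always those of its arguments. The kernel $r^t$ has mean zero in each variable, and $\overline{r^t}=r^{-t}$. Below, $L^2$ is the Gaussian $L^2$ space on $\RR^p$.

\begin{lemma}\label{lem:r}
\begin{enumerate}
\item[(a)] For any index set $I$, the map $\xi\mapsto\{r^t(\xi,\xi_j)\}_{j\in I}$ is $C(1+\|Z_I\|/\sqrt n)$-Lipschitz.
\item[(b)] The map $\xi'\mapsto r^t(\cdot,\xi')\in L^2$ is $Cp^{-1/2}$-Lipschitz, with norm at most $C(1+\|\xi'\|/\sqrt p)$.
\item[(c)] The integral operator $T^t$ with kernel $r^t$ satisfies $\|T^t\|_F\le C$ and $\|T^t\|\le C_t/p$.
\item[(d)] With $\zeta\sim\mathcal N(0,\sigma_{ab}^2)$, we have $\EE_\xi\big|\EE_{\xi'}[r^tr^{t'}]-\EE[r_0^t(\zeta)r_0^{t'}(\zeta)]\big|\le C_tC_{t'}p^{-1/4}$.
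\end{enumerate}
\end{lemma}

\begin{proof}
We have $\ii t\gamma\nabla_\xi r^t=\ii(e^{\ii\varrho}-\bar m)Q\xi'-\nabla m$ and $\|\nabla m\|\le\|Q\|\le C|t|\gamma/\sqrt p$, and symmetrically in $\xi'$. With Poincar\'e's inequality, this gives (a), (b) and the first bound in (c).

For the second bound, it suffices to take $\psi$ centered with $\|\psi\|_2=1$. Then
\[
t\gamma\nabla T^t\psi=QW,\qquad W(\xi)=\EE_{\xi'}[(e^{\ii\varrho}-\bar m)\xi'\psi(\xi')].
\]
Since $m'$ is $\|Q\|$-Lipschitz with mean $\bar m$, H\"older's inequality gives $\|\EE W\|\le C\|Q\|$. Next,
\[
\nabla W=\ii Q\big(\EE_{\xi'}[e^{\ii\varrho}\psi\,(\xi'\xi'^\T-I_p)]+W_0I_p\big),\qquad W_0=\EE_{\xi'}[e^{\ii\varrho}\psi].
\]
By Bessel's inequality \eqref{eq:bessel}, the inner expectation has Hilbert--Schmidt norm at most $\sqrt2$, and $W_0$ is $\|Q\|$-Lipschitz. Also $|\EE W_0|\le\|Q\|$, so $\|W_0\|_2\le2\|Q\|$. Two applications of Poincar\'e's inequality now give
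\[
|t|\gamma\|T^t\psi\|_2\le C\|Q\|^2(1+\|Q\|_F),
\]
which proves (c).

For (d), write $\|Q^\T\xi\|^2=\lambda^2(\sigma_{ab}^2+\chi/\sqrt p)$, where $\chi$ is centered with bounded moments. Then
\begin{equation}\label{eq:m}
m=m_0\Big(1-\frac{\lambda^2\chi}{2\sqrt p}\Big)+O\Big(\frac{\lambda^4\chi^2}p\Big),\qquad\bar m=m_0+O\Big(\frac{\lambda^4}p\Big),
\end{equation}
and likewise for $m'$. Hence $r^t$ is within $C_tp^{-1/2}$ of $r_0^t(\varrho/\lambda)$ in mean square. Given $\xi$, the variable $\varrho/\lambda$ is Gaussian, with a standard deviation within $Cp^{-1/4}$ of $\sigma_{ab}$ in mean square. Since $r_0^t$ is $4$-Lipschitz and $|r_0^t(0)|\le C$, (d) follows.
\end{proof}

For a deterministic set $S$ with $|S|\ge q$, we have
\begin{equation}\label{eq:crude}
\big\|\{r^t(\xi_i,\xi_j)1_{i\ne j}\}_{i,j\in S}\big\|\le C\sqrt{|S|}\qquad\text{in }L^q.
\end{equation}
Indeed, this matrix is four times the average over $I\subset S$ of its $(S\setminus I)\times I$ block, padded with zeros. Given $Z_I$, the rows of that block are independent and centered. They are subgaussian by Lemma~\ref{lem:r}(a), so Lemma~\ref{lem:net} applies.

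\begin{lemma}\label{lem:gram}
Let $\sX$ be a deterministic operator on $L^2$ with $\|\sX\|\le1$, and let $\Theta_{jl}=\langle r^t(\cdot,\xi_j),\sX r^{t'}(\cdot,\xi_l)\rangle$. Then $\EE\Theta$ is diagonal, and $\|\Theta-\EE\Theta\|\le C_tC_{t'}n^{-1/8}$ in $L^q$.
\end{lemma}

\begin{proof}
The first claim holds because $r^t$ is centered. For the second, write $\Theta=(\mathsf R^t)^\T\sX\mathsf R^{t'}$ with $\mathsf R^tv=\sum_jv_jr^t(\cdot,\xi_j)$. By Lemma~\ref{lem:r}(a,b), $\|\mathsf R^t\|\le C(1+\|Z\|/\sqrt n)$, and $Z\mapsto\mathsf R^t$ is $Cp^{-1/2}$-Lipschitz from the Hilbert--Schmidt norm to the operator norm. By Lemma~\ref{lem:gauss}, each $\Theta_{jj}$, as well as $\|\Theta-\EE\Theta\|$, is within $C\sqrt{q/p}$ of its mean in $L^q$. It remains to bound the expected norm of the off-diagonal part $\Theta^\circ$, which we do for one pair of classes at a time.

Its entries are $\vartheta(\xi_j,\xi_l)$, where $\vartheta$ is the kernel of $(T^t)^\T\sX T^{t'}$. Put $c=C_tC_{t'}$. By Lemma~\ref{lem:r}(c), this operator has norm at most $c/p^2$ and Hilbert--Schmidt norm at most $c/p$. The fourth power of its Schatten $4$-norm is thus at most $c^4p^{-6}$.

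Similarly $\EE_{\xi'}|\vartheta(\xi,\xi')|^2\le c^2p^{-2}(1+\|\xi\|/\sqrt p)^2$, and symmetrically. By Lemma~\ref{lem:r}(b) and concentration, $\|\vartheta\|_6\le Cp^{-1/2}$. Hence $\EE|\vartheta|^4\le\|\vartheta\|_2\|\vartheta\|_6^3\le c^4p^{-5/2}$. Sorting closed walks of length four by their number of distinct indices gives
\[
\EE\tr(\Theta^\circ\Theta^{\circ*})^2\le Cc^4\big(n^4p^{-6}+n^3p^{-4}+n^2p^{-5/2}\big)\le Cc^4n^{-1/2}.\qedhere
\]
\end{proof}

Define the real symmetric matrix $R$ by $R_{ii}=0$ and
\begin{equation}\label{eq:R}
R_{ij}=\frac1{\sqrt{p\,d_id_j}}\int e^{\ii t\gamma(s_i+s_j)}r^t(\xi_i,\xi_j)\,\nu(dt),\qquad i\ne j.
\end{equation}
The exponential acts through two diagonal unitary matrices. So \eqref{eq:crude} gives, w.h.p., $\|R\|\le C$ and $\|R_{SS}\|\le C\sqrt{|S|/n}$.

\begin{lemma}\label{lem:dec}
Almost surely, $\beta^{-1}\cD(d)^{-\frac12}(K-\hat K)\cD(d)^{-\frac12}=R+o(1)$. This also holds with $d\equiv1$. For the degree function $d$, we have $\max_i|D_{ii}/n-d_i|\to0$.
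\end{lemma}

\begin{proof}
We may take $d\equiv1$ in the first claim. Insert \eqref{eq:m} into
\[
\mathsf f(\zeta)-\mathsf f(0)=\int e^{\ii t\gamma(s+s')}\,\frac{e^{\ii\lambda\zeta}-1}{\ii t}\,\nu(dt).
\]
For $i\ne j$ this gives
\[
\mathsf f(\zeta_{ij})=\kappa_0+\frac\beta p\big(\kappa_1w_i^\T w_j+\kappa_2(\chi_{ia_j}+\chi_{ja_i})\big)+\beta R_{ij}+O\Big(\frac{\gamma\log^2n}p\Big).
\]
The matrix of errors has norm $O(\gamma\log^2n)=o(\beta)$. By \eqref{eq:dist},
\[
K_{ij}=\mathsf f(\zeta_{ij})+\mathsf f'(\zeta_{ij})\Delta_{ij}/\sqrt p+O(\gamma^2p^{-1}\log^2n).
\]
Apply the previous expansion to $f'$ in place of $f$, and use
\begin{equation}\label{eq:k1}
\kappa_1=-2\int e^{\ii t\gamma(s+s')}e^{-2t^2\gamma^2\sigma_{ab}^2}\nu(dt)
\end{equation}
and its analogue for $f'$ to bound the linear term. We find that the off-diagonal matrix $\{\gamma^{-1}\mathsf f'(\zeta_{ij})-\kappa_1\}$ has norm $O(\beta\log n)$. On each class block, $\Delta_{ij}$ is a function of $i$ plus a function of $j$, both $O(\log n)$. So replacing $\mathsf f'(\zeta_{ij})$ by $\gamma\kappa_1$ costs $O(\beta p^{-1/2}\log^2n)$ in norm. Finally $\hat K_{ii}=f_0+o(\beta)$.

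For the degrees, condition on $\xi_i$. The $K_{ij}$, $j\neq i$, are independent and bounded, so Hoeffding's inequality applies. We have $\zeta_{ij}=e^\T\xi_j$ with $\|e\|^2=\sigma_{a_ia_j}^2+o(1)$. Resampling the component of $\xi_j$ along $e$ changes $s_j$ by $O(p^{-1/2})$ in $L^2$. Hence $\EE[K_{ij}\mid\xi_i]=\EE[\kappa_0(\theta_i,\theta_j)\mid\xi_i]+o(1)$, and \eqref{eq:lln} concludes.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dyson} and linearization}

Let $(g_\theta)$ be any family of Stieltjes transforms of probability measures $\mathbb P_\theta$. Let $\mathsf y$ be multiplication by $y$ on $L^2(\pi(d\theta)\mathbb P_\theta(dy);\CC^p)$, and put $\iota\psi=C_a^{1/2}\psi$. Then $\mathsf g=\iota^\T(\mathsf y-z)^{-1}\iota$. The resolvent identity shows that $I+\mathsf g\sH$ is invertible and that
\[
\sM=\iota^\T(\mathsf y+\iota\sH\iota^\T-z)^{-1}\iota .
\]
So $\sM$ has the stated form. It follows that the reciprocal of the right side of \eqref{eq:dyson} is again the Stieltjes transform of a probability measure.

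For $|z|\ge C_*$, with $C_*$ a large constant, this map preserves the set $\{\sup_\theta|g_\theta|\le2/|z|\}$ and is a contraction there. The iterates started at $-1/z$ thus correspond to measures on $[-C_*,C_*]$, and they converge. The limit solves \eqref{eq:dyson} for large $|z|$, hence everywhere by analytic continuation. The contraction also gives uniqueness for large imaginary $z$, hence everywhere. This proves Lemma~\ref{lem:dyson}.

\medskip
We now linearize. By \eqref{eq:k1}, $h(\theta,\theta')=(\phi^0_\theta)^\T\Lambda_0\phi^0_{\theta'}$ for a bounded symmetric operator $\Lambda_0$, where
\[
\phi^0_\theta=d(\theta)^{-1/2}\,e_a\otimes(\cos t\gamma s,\sin t\gamma s)\in\RR^k\otimes L^2(|\nu|;\RR^2).
\]
Put $\phi_\theta=(\phi^0_\theta,\frac12\Lambda_0\phi^0_\theta)$, a regular function with values in a real Hilbert space $\mathbb H$. Let $\Lambda$ exchange the two components; we also write $\Lambda$ for $\Lambda\otimes I_p$. Then $\Lambda^2=I$ and $h(\theta,\theta')=\phi_\theta^\T\Lambda\phi_{\theta'}$.

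Let $Y,U:\RR^n\to\mathbb H\otimes\RR^p$ have columns
\[
Y_i=\frac1{\sqrt p}\phi_{\theta_i}\otimes w_i,\qquad U_j=\frac1{\sqrt p}\sum_{a=1}^k(P_a\Lambda_0\phi^0_{\theta_j},0)\otimes(\mu_{a_j}-\mu_a),
\]
where $P_a$ projects on the $a$-th coordinate of $\RR^k$. Thus $Y_i^\T U_j=\frac1ph(\theta_i,\theta_j)w_i^\T(\mu_{a_j}-\mu_{a_i})$. Expanding in a basis of $\mathbb H$ gives, for any vectors $\phi_i$,
\begin{equation}\label{eq:schur}
\big\|[\phi_1\otimes w_1,\ldots,\phi_n\otimes w_n]\big\|\le\max_i\|\phi_i\|\cdot\|[w_1,\ldots,w_n]\|.
\end{equation}
So $\|Y\|\le C$ w.h.p., and clearly $\|U\|\le C$. Set $\omega_*(\theta)=\omega(\theta)-h(\theta,\theta)\tr C_a/p$ and
\[
N=\cD(\omega_*)+R+Y^\T\Lambda Y .
\]
Then $\|N\|\le C$ w.h.p., and Lemma~\ref{lem:dec} becomes
\begin{equation}\label{eq:dec}
\beta^{-1}\cD(d)^{-\frac12}K\cD(d)^{-\frac12}=N+A+Y^\T U+U^\T Y+o(1).
\end{equation}
With $G=(N-z)^{-1}$ and $\mathcal Jv=(v,\Lambda Yv)$, a direct computation gives
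\[
\cL(z)\triangleq\begin{bmatrix}\cD(\omega_*)+R-z&Y^\T\\Y&-\Lambda\end{bmatrix},\qquad\cG(z)\triangleq\cL(z)^{-1}=\mathcal JG\mathcal J^\T-0\oplus\Lambda.
\]
We write $\tilde G$ for the lower right block of $\cG$.

On the deterministic side, put $\Sigma_\theta=\frac1p\phi_\theta\phi_\theta^\T\otimes C_a$. It has norm $O(1/n)$ and rank at most $p$. Put also $\bar\Sigma(z)=n\int g_\theta(z)\Sigma_\theta\,\pi(d\theta)$ and $\Phi\psi=c_0^{-1/2}\int\phi_\theta\otimes\psi(\theta)\,\pi(d\theta)$. Then $\bar\Sigma=\Phi\mathsf g\Phi^\T$ and $\sH=\Phi^\T\Lambda\Phi$. By Woodbury's identity and \eqref{eq:dyson},
\begin{equation}\label{eq:dyson2}
\begin{gathered}
\Gamma\triangleq-(\Lambda+\bar\Sigma)^{-1}=-\Lambda+\Lambda\Phi\sM\Phi^\T\Lambda,\\
\frac1{g_\theta}=\omega_*(\theta)-z-\frac1{c_0}\int V(\theta,\cdot)g\,d\pi-\tr\Sigma_\theta\Gamma.
\end{gathered}
\end{equation}
These identities extend to all $z\notin\cS$. On $\Omega_\delta$, they show that $\Gamma$ and $\Gamma^{-1}$ are bounded and that $g$ and $1/g$ are regular. So is $g'=\partial_zg$, by Cauchy's formula. We write $g_i=g_{\theta_i}$ and $\bar\cG=\cD(g_i)\oplus\Gamma$.

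The next three subsections apply equally with $d\equiv1$, $\phi=0$ and $\omega=0$, in which case $N=R$.

\subsection{Removing a block of points}

Fix a small $\eps$ with $1/\eps$ an integer. Partition $\{1,\ldots,n\}$ into $1/\eps$ deterministic blocks $S$ of nearly equal size. We write $o_\eps(1)$ for a quantity whose $\limsup_n$ almost surely tends to zero as $\eps\to0$.

A superscript $S$ indicates that the points of $S$ are removed. Let $\mathcal F_S=\sigma(\xi_j:j\notin S)$. Let $B$ be the block of $\cL$ with columns in $S$ and rows outside $S$. Its columns are
\[
b_i=(\{R_{ji}\}_{j\notin S},Y_i)=b(\xi_i;\theta_i).
\]
Here $b(\xi;\theta)$ is given by the same formulas with $\xi$ and $\theta$ as separate arguments. Put
\[
\Xi_\theta=\cD\Big\{\frac1pV(\theta,\theta_j)\Big\}_{j\notin S}\oplus\Sigma_\theta,\qquad\bar\Xi_S[\alpha]=\sum_{i\in S}\EE[\alpha(\theta_i)\Xi_{\theta_i}\mid\mathcal F_S].
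\]
For regular $\alpha$, $\|\bar\Xi_S[\alpha]\|\le C\eps$.

Condition on $\mathcal F_S$, with $\|Z_{S^c}\|\le C\sqrt n$. For fixed $\theta$, the vector $b(\xi;\theta)$ is centered and $Cn^{-1/2}$-Lipschitz in $\xi$. Moreover, for a unit vector $\bw$, the variable $\sqrt n\,\bw^\T b(\xi;\theta)$ is subgaussian with a bounded constant, even if $\theta$ depends on $\xi$. For the first component, bound the integral in \eqref{eq:R} by that of the modulus and use Lemma~\ref{lem:r}(a). The second component is at most $C\|W\xi\|$ for an operator with $\|W\|_F\le1$.

\begin{lemma}\label{lem:cov}
Fix a class $a$ and a regular $\alpha$. Let $\theta$ be either a constant type of class $a$, or the type of the point $\mu_a+C_a^{1/2}\xi$. Then, w.h.p.,
\[
\big\|\EE_\xi[\alpha(\theta)(b(\xi;\theta)b(\xi;\theta)^\T-\Xi_\theta)]\big\|\le Cn^{-1-1/20}.
\]
\end{lemma}

\begin{proof}
We multiply by $p$ and treat the three blocks.

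The upper left block is an integral over $(t,t')$ of matrices $\Theta$ from Lemma~\ref{lem:gram}, multiplied by bounded diagonal matrices. The operator $\sX$ is multiplication by $\alpha(\theta)e^{\ii(t+t')\gamma s}/d(\theta)$. Replace $\Theta$ by its diagonal mean and apply Lemma~\ref{lem:r}(d). Since
\[
\int e^{\ii t\gamma(s+s_j)}r_0^t(\zeta)\,\nu(dt)=\gamma^{-1}\big(\mathsf f(\zeta)-\kappa_0-\gamma\kappa_1\zeta\big),
\]
the $j$-th diagonal entry becomes $\EE_\xi[\alpha(\theta)V(\theta,\theta_j)]$, as required.

For the off-diagonal block, let $\mathsf Y$ send $\tilde w\in\mathbb H\otimes\RR^p$ to the function $\xi\mapsto\tilde w^\T(\phi_\theta\otimes C_a^{1/2}\xi)$ in $L^2$. Then $\|\mathsf Y\|\le C$ and $\|\mathsf Y\|_F^2\le Cp$. Up to bounded diagonal factors, the block is an integral of the operators $\mathsf Y^\T\mathsf m_t\mathsf R^t$, where $\mathsf m_t$ is a bounded multiplier. The Gram matrix of this operator is of the form $\Theta$, with $\sX=\overline{\mathsf m}_t\mathsf Y\mathsf Y^\T\mathsf m_t$. Its mean has entries at most $C\|\mathsf Y\|_F^2\|T^t\|^2\le C_t^2/p$. So the operator has norm at most $C_tn^{-1/16}$ in $L^q$.

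In the last block, the quadratic form of $\alpha bb^\T$ at a unit vector is $\langle W\xi,\Psi(s)W\xi\rangle$. Here $\|W\|_F\le C$ and $\Psi=\alpha\phi_\theta\phi_\theta^\T$. Gaussian integration by parts gives
\[
\EE\langle W\xi,\Psi W\xi\rangle=\EE\tr(W^\T\Psi W)+\EE\langle W\nabla s,\Psi'W\xi\rangle .
\]
The first term is the quadratic form of $\EE[\alpha\,p\Sigma_\theta]$. The second is $O(p^{-1/2})$, because $\nabla s$ equals $0$ or $2C_a\xi/\sqrt p$.
\end{proof}

\begin{lemma}\label{lem:block}
W.h.p., $\|R_{SS}\|\le C\sqrt\eps$ and $\|B\|\le C$. Moreover:
\begin{enumerate}
\item[(a)] If $\mathcal X$ is a real symmetric $\mathcal F_S$-measurable operator, then w.h.p.
\[
\big\|B^\T\mathcal XB-\cD\{\tr\Xi_{\theta_i}\mathcal X\}_{i\in S}\big\|\le C\eps^{1/3}\|\mathcal X\|.
\]
\item[(b)] Let $\Pi_E$ project on an $\mathcal F_S$-measurable subspace of dimension $o(n)$, and let $\alpha$ be deterministic and regular. Then almost surely
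\[
\Pi_E\big(B\,\cD\{\alpha(\theta_i)\}B^\T-\bar\Xi_S[\alpha]\big)\Pi_E=o(1).
\]
In particular, $\|B^\T\Pi_E\|\le C\sqrt\eps$ for large $n$.
\item[(c)] If also $\dim E\le Cn^{3/4}$, then almost surely $\|\Pi_EBv\|=o(1)$, uniformly over unit vectors $v\in\RR^S$ that are constant on cells.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two bounds were shown above. By \eqref{eq:crude} and \eqref{eq:schur}, changing each type argument in $B$ by at most $\eps'$ changes $B$ by at most $C\eps'$ in norm.

(a) We may assume $0\le\mathcal X\le I$. Round each $s_i$ to $\eps\mathbb Z$, at a cost $O(\eps)$. W.h.p.\ $\sum_{i\in S}s_i^2\le C|S|$, so the rounded vector takes one of at most $(C/\eps)^{|S|}$ values. Freeze one such value, with entries bounded by $1+\log n$, and fix a unit vector $v$.

The variable $\|\mathcal X^{1/2}Bv\|$ is a $Cn^{-1/2}$-Lipschitz function of $Z_S$. By Lemma~\ref{lem:cov}, its second moment is $\sum_iv_i^2\tr\Xi_{\theta_i}\mathcal X+o(1)\le C$, because the error in that lemma has rank at most $n+p$ for a constant type. Its square therefore deviates from this value by more than $C\eps^{1/3}$ with probability at most $2e^{-n\eps^{2/3}}$. A union bound over the frozen types and a $\frac14$-net of vectors $v$ costs $e^{Cn\eps\log(1/\eps)}$. This proves (a) for small $\eps$.

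(b) For a unit $\bw\in E$, the variables $n\alpha(\theta_i)(\bw^\T b_i)^2$ are conditionally independent and subexponential. Apply Bernstein's inequality, a net of cardinality $e^{o(n)}$, and Lemma~\ref{lem:cov}.

(c) Replace the type arguments by the representatives of the cells, and condition also on the cell of each $i\in S$. W.h.p.\ all occupied cells have probability at least $e^{-q}$. Conditioning on such an event multiplies a subgaussian constant by at most $C\log n$. A net of cardinality $e^{Cn^{3/4}}$ then bounds the contribution of the conditionally centered part of $B$ by $Cn^{-1/8}\log n$.

It remains to bound the conditional mean of $B$. Cells are invariant under $\xi\mapsto-\xi$, so $Y_i$ has conditional mean zero. Consider a cell $\mathcal C$ with $\PP(\mathcal C)\ge n^{-0.9}$, and let $\psi=1_{\mathcal C}/\PP(\mathcal C)$, so that $\|\psi\|_2\le n^{0.45}$. By Lemma~\ref{lem:r}(b,c), the function $(T^t)^\T\psi$ has $L^2$ norm at most $C_tn^{-0.55}$ and Lipschitz constant at most $Cn^{-0.05}$. So the vector of its values at the $\xi_j$ has norm at most $C_tn^{-0.04}$ in $L^q$. The columns in such cells thus have conditional means of norm $O(n^{-0.54})$.

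The other cells contain $O(n^{0.85})$ points w.h.p. Their columns have conditional means of norm $O(n^{-1/2}\log n)$, by subgaussianity. So the conditional mean of $B$ has Hilbert--Schmidt norm $o(1)$.
\end{proof}

\subsection{Deterministic equivalent for $N$}

For a function $\varphi$, define $\cG[\varphi]$, $\tilde G[\varphi]$, $g_\theta[\varphi]$, $\Gamma[\varphi]$ and $\bar\cG[\varphi]$ by replacing $(y-z)^{-1}$ with $\varphi(y)$ in the spectral representations. For instance, $\cG[\varphi]=\mathcal J\varphi(N)\mathcal J^\T-0\oplus\Lambda$. Let $\tilde\cV\subset\mathbb H\otimes\RR^p$ be a deterministic subspace of dimension at most $n^{3/4}$, and let $\Pi$ project on $\cV\oplus\tilde\cV$.

\begin{proposition}\label{prop:global}
The following hold uniformly over $\varphi$ with bounded supremum and Lipschitz norms.
\begin{enumerate}
\item[(a)] $\varphi(N)_{SS}=\cD\{g_i[\varphi]\}_{i\in S}+o_\eps(1)$.
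\item[(b)] For a deterministic bounded operator $\sX$, uniformly over $|s|\le\log n$,
\begin{align*}
\tr\sX\Sigma_\theta\tilde G^S[\varphi]&=\tr\sX\Sigma_\theta\Gamma[\varphi]+o_\eps(1),\\
\tr\Xi_\theta\cG^S[\varphi]&=\frac1{c_0}\int V(\theta,\cdot)g[\varphi]\,d\pi+\tr\Sigma_\theta\Gamma[\varphi]+o_\eps(1).
\end{align*}
\item[(c)] $\Pi(\cG[\varphi]-\bar\cG[\varphi])\Pi=o(1)$ almost surely.
\end{enumerate}
\end{proposition}

\begin{proof}
All the spectra lie in a fixed compact interval. The functions $(y-z)^{-1}$, for integers $z$ above a large constant, span a dense subspace of the continuous functions on it. Since our class of $\varphi$ is relatively compact, it suffices to treat $\varphi(y)=(y-z)^{-1}$ for one such $z$.

Schur's formulas give
\begin{equation}\label{eq:cav}
G_{SS}=\big(\cD(\omega_*)+R_{SS}-z-B^\T\cG^SB\big)^{-1}.
\end{equation}
They also show that the rows of $\cG$ in $S$, restricted to the other columns, equal $-G_{SS}B^\T\cG^S$, and that the remaining block differs from $\cG^S$ by a bounded operator of rank at most $|S|$. Exchanging $\cG^S$ and $\cG$ in the traces in (b) thus costs $O(\eps)$.

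Let $\delta_1=\max_i|G_{ii}-g_i|$ and $\delta_2=\sup_{|s|\le\log n}|\tr\Sigma_\theta(\tilde G-\Gamma)|$. Lemma~\ref{lem:block}(a), \eqref{eq:cav}, \eqref{eq:dyson2} and \eqref{eq:lln} give
\begin{equation}\label{eq:d1}
\|G_{SS}-\cD(g_i)\|\le Cz^{-2}(\delta_1+\delta_2)+C\eps^{1/3}.
\end{equation}

Next, let $\sX_1=\sX\Sigma_\theta\Gamma$, which has norm $O(1/n)$ and bounded trace norm. The lower right block of $\cL\cG=I$ reads $Y\cG_{12}-\Lambda\tilde G=I$. Multiply by $\sX_1$, take the trace, and split $Y\cG_{12}$ over the blocks. Block $S$ contributes
\[
-\tr\big(G_{SS}B^\T\cG^S(0\oplus\sX_1)B\big)=-\sum_{i\in S}G_{ii}\tr(\sX_1\Sigma_{\theta_i}\tilde G)+O(\eps^{4/3}).
\]
Here we applied Lemma~\ref{lem:block}(a) to the symmetric part of $\cG^S(0\oplus\sX_1)$, which suffices because $G_{SS}$ is symmetric. Now $\Lambda+\sum_iG_{ii}\Sigma_{\theta_i}=-\Gamma^{-1}+O(\delta_1)+o(1)$. Summing over $S$, we obtain
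\begin{equation}\label{eq:d2}
|\tr\sX\Sigma_\theta(\tilde G-\Gamma)|\le C(\delta_1+\eps^{1/3}).
\end{equation}
A net in $s$ makes this uniform. The constants in \eqref{eq:d1} and \eqref{eq:d2} do not depend on $z$. For $z$ large, taking $\sX=I$ yields $\delta_1+\delta_2\le C\eps^{1/3}$. This proves (a) and (b).

For (c), take unit vectors $\bv=(v,\tilde v)$ and $\bv^*=(v^*,\tilde v^*)$ in $\cV\oplus\tilde\cV$, and set $(u,\tilde u)=\cG\bv$. Let $\bw=(w,\tilde w)=\cG^S(v_{S^c},\tilde v)$ and $\tilde e=\Gamma\tilde v^*$. As $\bv$ and $\bv^*$ vary, $\bw$ and $(0,\tilde e)$ stay in an $\mathcal F_S$-measurable space of dimension $O(n^{3/4})$. By \eqref{eq:d1} and Lemma~\ref{lem:block}(b),
\[
u_S=G_{SS}(v_S-B^\T\bw)=\cD(g_i)(v_S-B^\T\bw)+O\big(\eps^{1/3}(\|v_S\|+\sqrt\eps)\big).
\]
The vectors $\cD(g_i)v_S$ and $\cD(g_i)v_S^*$ are within $o(1)$ of vectors constant on cells. By Lemma~\ref{lem:block}(c) and the Cauchy--Schwarz inequality over the blocks,
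\[
v^{*\T}u=v^{*\T}\cD(g_i)v+O(\eps^{1/3}).
\]
Moreover $\|Y_S^\T\tilde e\|\le C\sqrt\eps$ and $\tilde w=\tilde u+O(\|u_S\|)$. So Lemma~\ref{lem:block}(b,c) and \eqref{eq:lln} give
\[
\tilde e^\T Yu=\sum_S\tilde e^\T Y_Su_S=-\tilde e^\T\bar\Sigma\tilde u+O(\eps^{1/3}).
\]
Since $Yu-\Lambda\tilde u=\tilde v$, this says that $\tilde v^{*\T}\tilde u=\tilde v^{*\T}\Gamma\tilde v+O(\eps^{1/3})$. Letting $\eps\to0$ proves (c).
\end{proof}

By (a) and \eqref{eq:lln}, the empirical spectral measure of $N$ is asymptotic to $\int\mathbb P_\theta\,\pi(d\theta)$.

\subsection{The matrix $N$ has no outliers}\label{sec:noout}

The global law leaves room for $o(n)$ outliers. We show that an outlying eigenvector, once restricted to the complement of a block, is close to a subspace of dimension $o(n)$ that is independent of the block. This allows us to compute its mass on the block, and the masses fail to add up to one.

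\begin{proposition}\label{prop:noout}
Almost surely, $\max_{y\in\spec N}\dist(y,\cS)\to0$.
\end{proposition}

\begin{proof}
Fix $\delta>0$. Take a finite deterministic $\eps$-net of the set $\{|x|\le C:\dist(x,\cS)\ge3\delta\}$, and let $x$ be one of its points. We show that for $\eps$ small, depending only on $\delta$, there is no eigenvalue within $\eps$ of $x$ when $n$ is large. Below, $g$, $g'$, $\Gamma$ and $\bar\Sigma$ are evaluated at $x$.

\smallskip
\emph{Step 1: the minors have few eigenvalues near $x$.} The matrix $N$ has $o(n)$ eigenvalues in $[x-\delta,x+\delta]$. Move them to $x+\delta$ to obtain $N_1$, and put $G_1=(N_1-x)^{-1}$. Then $G_1$ lies between two Lipschitz functions of $N$ that equal $(y-x)^{-1}$ on $\cS$. By Proposition~\ref{prop:global}(a),
\[
(G_1)_{SS}=\cD(g_i)+o_\eps(1).
\]
As $1/g$ is bounded, this block has a bounded inverse for small $\eps$. Schur's formula then gives $\|(N_1^S-x)^{-1}\|\le1/\delta'$, with $\delta'\in(0,\delta)$ independent of $\eps$. Since $N^S-N_1^S$ has rank $o(n)$, the matrix $N^S$ has $o(n)$ eigenvalues in $(x-\delta',x+\delta')$.

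Let $E_S$ be the image under $\mathcal J^S$ of the corresponding spectral subspace. It is $\mathcal F_S$-measurable and has dimension $o(n)$. Let $\varphi$ equal $(y-x)^{-1}$ outside this interval and be affine inside it. Put $\cG^\flat=\cG^S[\varphi]$, so that $\|\cG^\flat\|\le C$. A direct computation gives
\begin{equation}\label{eq:range}
I-\cG^\flat\cL^S(x)=\mathcal J^S\big(I-\varphi(N^S)(N^S-x)\big)\,[\,I\ \ 0\,].
\end{equation}
The range of this operator is contained in $E_S$.

\smallskip
\emph{Step 2: the eigenvector on one block.} Suppose that $u$ is a unit eigenvector of $N$ with eigenvalue within $\eps$ of $x$. Put $\tilde u=\Lambda Yu$ and $\bu^S=(u_{S^c},\tilde u)$. Then $\cL(x)(u,\tilde u)=O(\eps)$, that is,
\[
\cL^S\bu^S+Bu_S=O(\eps),\qquad(\cD(\omega_*)+R_{SS}-x)u_S+B^\T\bu^S=O(\eps).
\]
By the first equation and \eqref{eq:range}, there is a bounded vector $\bw=(w,\tilde w)\in E_S$ such that
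\begin{equation}\label{eq:w}
\bu^S=\bw-\cG^\flat Bu_S+O(\eps).
\end{equation}
Substitute this in the second equation. By Lemma~\ref{lem:block}(a), Proposition~\ref{prop:global}(b) and \eqref{eq:dyson2},
\[
\cD(\omega_*)+R_{SS}-x-B^\T\cG^\flat B=\cD(1/g_i)+o_\eps(1).
\]
By Lemma~\ref{lem:block}(b), $\|B^\T\bw\|\le C\sqrt\eps$. That lemma is uniform over $E_S$, so it does not matter that $\bw$ depends on the points of $S$. Therefore
\begin{equation}\label{eq:uS}
u_S=-\cD(g_i)B^\T\bw+\sqrt\eps\,o_\eps(1),\qquad\|u_S\|\le C\sqrt\eps,\qquad\bw=\bu^S+O(\sqrt\eps).
\end{equation}

\smallskip
\emph{Step 3: summing over the blocks.} By \eqref{eq:uS} and Lemma~\ref{lem:block}(b) with $\alpha=g'$,
\[
\sum_{i\in S}\frac{g_i'}{g_i^2}u_i^2=\bw^\T B\cD(g_i')B^\T\bw+\eps\,o_\eps(1)=(\bu^S)^\T\bar\Xi_S[g']\bu^S+\eps\,o_\eps(1).
\]
Sum over the $1/\eps$ blocks and use \eqref{eq:lln}. This gives
\begin{equation}\label{eq:first}
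\sum_i\frac{g_i'}{g_i^2}u_i^2=\sum_i\frac{u_i^2}{c_0}\int V(\theta_i,\cdot)g'\,d\pi+\tilde u^\T\bar\Sigma'\tilde u+o_\eps(1).
\end{equation}

To evaluate the quadratic form in $\tilde u$, let $\sX=\bar\Sigma'\Gamma$, which is deterministic and bounded. By \eqref{eq:w},
\[
\tilde u^\T\sX Y_Su_S=\tilde w^\T\sX Y_Su_S-u_S^\T B^\T\cG^\flat(0\oplus\sX)Bu_S+O(\eps^{3/2}).
\]
For the first term, use \eqref{eq:uS} and Lemma~\ref{lem:block}(b) on the space $E_S+(0\oplus\sX^\T)E_S$. For the second, use Lemma~\ref{lem:block}(a) and Proposition~\ref{prop:global}(b). We get
\[
\tilde u^\T\sX Y_Su_S=-\tilde u^\T\sX\sum_{i\in S}\EE[g_i\Sigma_{\theta_i}]\,\tilde u-\sum_{i\in S}u_i^2\tr(\Sigma_{\theta_i}\Gamma\sX)+\eps\,o_\eps(1).
\]
The left sides add up to $\tilde u^\T\sX\Lambda\tilde u$. Since $\sX(\Lambda+\bar\Sigma)=-\bar\Sigma'$ and $\Gamma\sX=\Gamma\bar\Sigma'\Gamma=\Gamma'$, we obtain
\begin{equation}\label{eq:second}
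\tilde u^\T\bar\Sigma'\tilde u=\sum_iu_i^2\tr(\Sigma_{\theta_i}\Gamma')+o_\eps(1).
\end{equation}
On the other hand, differentiating \eqref{eq:dyson2} gives
\begin{equation}\label{eq:deriv}
\frac{g_\theta'}{g_\theta^2}=1+\frac1{c_0}\int V(\theta,\cdot)g'\,d\pi+\tr\Sigma_\theta\Gamma'.
\end{equation}
Together, \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:deriv} yield $\|u\|^2=o_\eps(1)$. For small $\eps$ this contradicts $\|u\|=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:equiv}}

Take $d\equiv1$, $\phi=0$ and $\omega=0$. Then $N=R$, and $(K-\hat K)/\beta=R+o(1)$ by Lemma~\ref{lem:dec}. The fixed point equation is
\[
-1/g_\theta=z+c_0^{-1}\int\kappa_*(\theta,\cdot)g\,d\pi .
\]
Let $\bar\kappa=\sup\kappa_*/c_0$. For $|z|^2>4\bar\kappa$, the iteration preserves the bound $|g|\le2/|z|$. Hence $\cS\subset[-2\sqrt{\bar\kappa},2\sqrt{\bar\kappa}]$, and Proposition~\ref{prop:noout} gives the upper bound.

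Expanding the equation at infinity shows that $\mathbb P_\theta$ has second moment $c_0^{-1}\int\kappa_*(\theta,\cdot)\,d\pi$. The lower bound follows from the global law and $\|R\|^2\ge\frac1n\tr R^2$. The last assertion follows from $\kappa_*\le C\gamma^2$ and $\|nD^{-1}\|\le C$.

\subsection{Proof of Theorems~\ref{th:eig} and~\ref{th:vec}}

We first record some properties of $F$. For $\Im z>0$ we have $\Im F(z)\le-\Im z\,I_n$, and $F(z)\sim-zI_n$ at infinity. So $F^{-1}$ is the Stieltjes transform of a positive matrix-valued measure of mass $I_n$, carried by $\cS\cup\cZ$. In particular,
\begin{equation}\label{eq:Finv}
\|F(z)^{-1}\|\le1/\dist(z,\cS\cup\cZ).
\end{equation}
Also $F'(x)\le-I_n$ on $\RR\setminus\cS$. Thus $\det F$ vanishes at $\rho\in\cZ$ to order $\dim\ker F(\rho)$, and $F^{-1}$ has residue $O_\rho(O_\rho^\T F'(\rho)O_\rho)^{-1}O_\rho^\T$ there.

Let $A_c$ and $U_c$ be obtained from $A$ and $U$ by replacing each $(\theta_i,\chi_{i\cdot})$ with the representative of its cell. The function $\kappa_0/(\beta\sqrt{dd'})$ has $s$-derivatives $O(p^{-1/2})$. Hence
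\[
\|A-A_c\|=O(n^{-1/6}+1/\log n),\qquad\|U-U_c\|=o(1).
\]
Let $\tilde\cV$ be the span of all possible columns of $\Lambda U_c$. The operator
\[
\mathcal A=\begin{bmatrix}A_c-U_c^\T\Lambda U_c&U_c^\T\Lambda\\\Lambda U_c&0\end{bmatrix}
\]
has range in $\cV\oplus\tilde\cV$. Its norm may diverge; no bound on it is needed.

Put $\Upsilon=(nD^{-1}\cD(d))^{1/2}$, so that $\Upsilon=I_n+o(1)$ by Lemma~\ref{lem:dec}. By \eqref{eq:dec}, the Schur complement of the lower right block in $\cL+\mathcal A$ equals $\Upsilon^{-1}(L/\beta-z)\Upsilon^{-1}+o(1)$, uniformly on $\Omega_\delta$. By \eqref{eq:dyson2} and $\Phi^\T U_j=(c_0p)^{-1/2}\eta_j$, the corresponding Schur complement in $\bar\cG^{-1}+\mathcal A$ is $F(z)+o(1)$.

Both errors are analytic in $z$. Absorb them in the upper left blocks of $\cL$ and $\bar\cG^{-1}$. This gives operators $\cL_1$ and $\cL_2$ for which the two Schur complements are exactly $\Upsilon^{-1}(L/\beta-z)\Upsilon^{-1}$ and $F(z)$. By Propositions~\ref{prop:global}(c) and~\ref{prop:noout}, the $\cL_l$ and their inverses are bounded on $\Omega_\delta$, and uniformly there
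\begin{equation}\label{eq:iso}
\Pi(\cL_1^{-1}-\cL_2^{-1})\Pi=o(1).
\end{equation}

Write $\mathcal A=O\mathcal A_0O^\T$, with $O$ an isometry onto the range of $\mathcal A$ and $\mathcal A_0$ invertible. Set $\mathcal M_l=\mathcal A_0^{-1}+O^\T\cL_l^{-1}O$. By \eqref{eq:iso}, $\mathcal M_1-\mathcal M_2=o(1)$. Woodbury's identity gives
\begin{equation}\label{eq:wood}
\begin{gathered}
(\cL_l+\mathcal A)^{-1}=\cL_l^{-1}-\cL_l^{-1}O\mathcal M_l^{-1}O^\T\cL_l^{-1},\\
O\mathcal M_l^{-1}O^\T=\cL_l-\cL_l(\cL_l+\mathcal A)^{-1}\cL_l .
\end{gathered}
\end{equation}
So $\mathcal M_l$ has a bounded inverse if and only if the corresponding Schur complement does. Consequently, for large $n$, a bound on either of $(L/\beta-z)^{-1}$ and $F(z)^{-1}$ gives a bound on the other. With \eqref{eq:Finv}, this proves Theorem~\ref{th:eig}(2).

At such points $z$, \eqref{eq:iso} and \eqref{eq:wood} show that the two inverses agree on $\cV$ up to $o(1)$. This is the first claim of Theorem~\ref{th:vec}. The second follows by integrating along a thin rectangle through the endpoints of $I$.

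On that rectangle, $\|\mathcal M_2^{-1}(\mathcal M_1-\mathcal M_2)\|<1$. By the argument principle, $\det\mathcal M_1$ and $\det\mathcal M_2$ have equally many zeros inside it. Up to nonvanishing analytic factors, these determinants are $\det(L/\beta-z)$ and $\det F(z)$. This proves Theorem~\ref{th:eig}(3).

Finally, for $z\notin\RR$, \eqref{eq:wood} shows that $(L/\beta-z)^{-1}-G(z)$ is a bounded matrix of rank $O(n^{3/4})$, plus $o(1)$. This proves Theorem~\ref{th:eig}(1).

\subsection{Proof of Corollary~\ref{cor:one}}

Replace $f_\circ(\tau+\cdot)$ by a function satisfying Assumption~\ref{as:f} with the same derivatives of order at most two at $0$, and take $f_0=f_\circ(0)$. The entries of $K$ change by $O(n^{-3/2}\log^3n)$, so $K$ changes by $o(1)$. Theorem~\ref{th:equiv} and a Taylor expansion of $\kappa_0,\kappa_1,\kappa_2$ give
\begin{align*}
K={}&\Big\{f+f'(u_i+u_j)+\frac{f''}2(u_i+u_j)^2+\frac{2f''}p\sigma_{a_ia_j}^2-\frac{2f'}p(w_i^\T w_j+\Delta_{ij})\Big\}_{i,j}\\
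&+(f_0-f+\tau f')I_n+o(1).
\end{align*}
The first order correction of $\kappa_1$ is negligible here, since it multiplies the Gram matrix by diagonal matrices of norm $o(1)$.

The difference $w_i^\T w_j+\Delta_{ij}-x_i^\T x_j$ is a function of $i$ plus a function of $j$. Therefore
\[
PKP=-\frac{2f'}pPX^\T XP+f''Puu^\T P+\frac{2f''}pJTJ^\T+(f_0-f+\tau f')P+o(1).
\]
Also $PK1_n=nf'Pu+O(\sqrt n)$, $1_n^\T K1_n=n^2(f+o(1))$ and $D/n=fI_n+o(1)$. It remains to insert these estimates in the exact identity
\[
L'=nD^{-\frac12}\Big(PKP-\frac{PK1_n1_n^\T KP}{1_n^\T K1_n}\Big)D^{-\frac12}.
\]

\subsection{Proof of Corollary~\ref{cor:two}}

(1) Here $\chi_{ib}=s_i$. The operator $\sH$ annihilates functions that are odd in the class label, and $\sM$ preserves parity. Hence
\[
F(z)=\cD(1/g_i)+A_++\frac1n\{y_iy_j\,\mathsf k(s_i,s_j)\}_{i,j}.
\]
In this formula, $\mathsf k$ is the kernel of $\|\mu\|^2(\sH-\sH\sM\sH)=\|\mu\|^2\sH(I+g\sH)^{-1}$, which is regular. The entries of $A_+$ are a function of $(s_i,s_j)$ alone, with Lipschitz constant $O(p^{-1/2})$.

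Fix $z\notin\RR$, and let $\psi=F_-(z)^{-1}1$, which is regular. Put $v_i=y_i\psi(s_i)/\sqrt n$. Partition the $s$-axis into intervals of length $n^{-2/3}$, and let $v^\circ$ be $v$ minus its average on each interval, the two classes being pooled. The $s_i$ have the same law in both classes. So Hoeffding's inequality for sampling without replacement bounds the sum of the labels in an interval with $m$ points by $\sqrt m\log n$, w.h.p. Hence $\|v-v^\circ\|=o(1)$.

The matrix $A_+$ is within $o(1)$ of a matrix that is constant on products of intervals, so $A_+v^\circ=o(1)$. The rest of $F(z)$ is bounded. By \eqref{eq:lln}, $F(z)v^\circ=y/\sqrt n+o(1)$. Thus $\frac1ny^\T F(z)^{-1}y\to\langle1,\psi\rangle$, and Theorem~\ref{th:vec} applies. The limit is a probability measure because $F_-(z)\sim-z$.

(2) For $x>x_+$, the function $|g(x)|=-g(x)$ is strictly decreasing in $x$. The operator $|g|\sH$ is compact, has a positive kernel, and is similar to $|g|^{1/2}\sH|g|^{1/2}$. By the Perron--Jentzsch theorem, $\lambda(x)$ is simple with a positive eigenfunction. It is continuous and decreases strictly to zero. Moreover $\lambda(x)<1$, because $I+g\sH$ is invertible off $\cS$, with inverse $I-\sM\sH$. Now
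\[
F_-=g^{-1}\big(I+(1+\|\mu\|^2)g\sH\big)(I+g\sH)^{-1}.
\]
So $F_-(x)$ is invertible whenever $(1+\|\mu\|^2)\lambda(x)<1$. At equality, its kernel is spanned by $\varphi$. The residue at $\rho$ gives the stated mass.

(3) Let $\Gamma(s,s')$ be the kernel of $-c_0\sH(I+g\sH)^{-1}$. Equation~\eqref{eq:deriv} becomes
\[
\frac{g_s'}{g_s^2}=1+\frac1{c_0}\int\big(V(s,s')+\Gamma(s,s')^2\big)g_{s'}'\,\pi_0(ds').
\]
By Schur's test with the positive function $g'/|g|$, the operator with kernel $c_0^{-1}|g_s|(V+\Gamma^2)|g_{s'}|$ has norm at most one. Test it on the constant function. With $\lambda_m(x)$ the eigenvalues of $|g|\sH$, this gives
\[
\frac1{c_0}\langle|g|,V|g|\rangle+c_0\sum_m\Big(\frac{\lambda_m(x)}{1-\lambda_m(x)}\Big)^2\le1.
\]
The first term is positive and increases as $x\downarrow x_+$. Keeping only $\lambda(x)$ in the sum, we obtain $\mu_c^2>\sqrt{c_0}$.

(4) By Theorem~\ref{th:equiv} and Lemma~\ref{lem:dec}, $L/n=\frac1n\{\kappa_0/\sqrt{d_id_j}\}_{i,j}+o(1)$. Here $\kappa_0$ is a bounded, strictly decreasing function of $s+s'$. If this kernel had finite rank, the translates of that function would span a finite dimensional space, and it would be an exponential polynomial. But a bounded monotone exponential polynomial is constant.

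So the rank is infinite, and the bilinear form of $\kappa_0/\sqrt{dd'}$ is nondegenerate on the span of some $m$ regular functions. By \eqref{eq:lln}, $L/n$ has $m$ singular values bounded away from zero. The corresponding eigenvalues of $L/\sqrt p$ diverge. The measures in (1) are tight, so the weights $(y^\T\hat u_l)^2/n$ of these eigenvalues tend to zero.

\appendix
\section*{Appendix: concentration lemmas}

The following facts are standard; see \cite{L01,V18}.

\begin{lemma}\label{lem:gauss}
Let $\xi$ be a standard Gaussian vector and $\psi$ a locally Lipschitz real function. Then $\operatorname{Var}\psi\le\EE\|\nabla\psi\|^2$, and $\|\psi-\EE\psi\|_{L^q}\le C\sqrt q\,\|\nabla\psi\|_{L^q}$ for $q\ge2$. If $\psi$ is $1$-Lipschitz, then $\PP(|\psi-\EE\psi|>u)\le2e^{-u^2/2}$. For a matrix $W$,
\[
\PP(|\xi^\T W\xi-\tr W|>u)\le2\exp\big(-c\min\{u^2/\|W\|_F^2,\ u/\|W\|\}\big).
\]
\end{lemma}

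\begin{lemma}\label{lem:net}
The unit sphere of $\RR^m$ has a $\frac14$-net with at most $9^m$ points. Suppose an $m\times m'$ matrix has independent centered rows, whose unit marginals have subgaussian constant at most $\varkappa$. Then its norm is at most $C\varkappa(\sqrt m+\sqrt{m'}+u)$ with probability at least $1-2e^{-u^2}$.
\end{lemma}

Finally, Bessel's inequality for the Hermite polynomials of degrees one and two gives
\begin{equation}\label{eq:bessel}
\|\EE[\psi(\xi)\xi]\|\le\|\psi\|_2,\qquad\|\EE[\psi(\xi)(\xi\xi^\T-I)]\|_F\le\sqrt2\,\|\psi\|_2 .
\end{equation}

\end{document}
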